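\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\underline{Proof:} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\shm}{\textsc{Max-fSHM}}
\newcommand{\pbDef}[3]{\begin{center}\fbox{\begin{minipage}{0.93\linewidth}
#1\\ \textbf{In:} #2\\ \textbf{Out:} #3\end{minipage}}\end{center}}

\title{The Approximation Threshold of Stable Matching with Ties\\ in Hypergraphs and in Markets with Couples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a maximum size stable matching can be approximated when preferences have ties and a contract may involve up to $k$ agents. One application of Scarf's lemma gives a stable fractional matching within a factor $k-1+\frac1k$ of the largest one. Every smaller factor is NP-hard, even in $k$-partite markets. Hence this ratio is optimal even for algorithms with a PPAD oracle, unless $\mathrm{NP}=\mathrm{coNP}$.

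For the assignment of residents to hospitals with couples and ties, where capacities may be changed by at most two, the threshold for the number of assigned residents is exactly $7/3$ if hospitals rank contracts. It lies between $7/3$ and $5/2$ if hospitals rank residents. These lower bounds use the recent proof of the Unique Games Conjecture. Finally, we show that the question of Irving and Manlove on roommates instances with ties has a negative answer for integral matchings: beating the factor $2$ is NP-hard even if a stable matching is given.
\end{abstract}

\section{Introduction}

In a market with ties, stable matchings can differ in size, so the way the ties are broken decides how many agents are served. For the two-sided markets of Gale and Shapley \cite{GS}, a largest stable matching can be approximated within $3/2$ \cite{McDermid}. Cs\'aji \cite{Csaji24} recently obtained the same ratio for stable half-matchings in arbitrary graphs. His main motivation was resident allocation with couples, which can be reduced to a roommates problem if the preferences of the couples are suitably restricted \cite{CMMT}.

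Without such restrictions, a couple that applies to two hospitals creates a contract among three parties, and the market is a hypergraph. Stable matchings may then fail to exist. The standard remedy is to compute a stable fractional matching by Scarf's lemma \cite{Scarf} and round it, changing the capacities slightly \cite{NV}. With arbitrary tie-breaking, this only guarantees the trivial ratio $k$ for contracts of size $k$. We ask how much better one can do, and we give an exact answer for every $k$.

\subsection{Related Work}

After McDermid \cite{McDermid}, simpler $3/2$-approximations for bipartite graphs were given by Kir\'aly \cite{Kiraly} and Paluch \cite{Paluch}. Yokoi \cite{Yokoi} and Cs\'aji, Kir\'aly and Yokoi \cite{CKY} expressed Kir\'aly's promotion of agents through parallel copies of edges. Cs\'aji \cite{Csaji24} observed that the copies do not need a bipartition. Our algorithm builds on his construction and reduces to it for $k=2$.

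Dudycz, Manurangsi and Marcinkowski \cite{DMM} proved that $3/2$ is optimal for bipartite graphs under the Small Set Expansion Hypothesis, or under a version of the Unique Games Conjecture with an additional expansion property. Their bound comes from the minimum maximal matching problem. The ordinary conjecture of Khot \cite{Khot} was proved in a recent preprint \cite{UGT}.

Aharoni and Fleiner \cite{AF} derived the existence of stable fractional matchings in hypergraphs from Scarf's lemma, and Bir\'o and Fleiner \cite{BF} added capacities. Finding one is PPAD-complete \cite{Kintali}, already for edges of size three \cite{Csaji22}. Scarf's algorithm was applied to couples by Bir\'o, Fleiner and Irving \cite{BFI}. Nguyen and Vohra \cite{NV} rounded its output while changing each capacity by at most two, and Cs\'aji \cite{Csaji25} extended such rounding to hypergraphs. The last paper allows ties, but breaks them arbitrarily. We know of no earlier nontrivial size guarantee for these markets with ties.

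\subsection{Our Contributions}

\emph{Hypergraphs.} For edges of size at most $k$ and arbitrary capacities, one call to Scarf's lemma gives a $(k-1+\frac1k)$-approximation (Theorem~\ref{thm:alg}). Any smaller factor is NP-hard (Theorem~\ref{thm:hard}). For $k\ge3$ our algorithm is not known to run in polynomial time, but this is unavoidable, as finding any stable solution is PPAD-hard. So for $k\ge 3$ the approximation problem is PPAD-complete at ratio $k-1+\frac1k$ and NP-hard below it.

\emph{Couples.} We allow arbitrary weak orders over pairs of distinct hospitals. After changing each capacity by at most two, we find a stable matching that assigns at least $3/7$ of the optimal number of residents if hospitals rank contracts, and at least $2/5$ if they rank residents (Theorem~\ref{thm:couples}). In both models, beating $3/7$ is NP-hard for any constant change of the capacities (Theorem~\ref{thm:coupleshard}). We leave the gap in the second model open.

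\emph{Integral matchings.} Irving and Manlove \cite{IM} asked whether the factor $2$ can be improved in roommates instances with ties. As finding any stable matching is NP-hard there, \cite{Csaji24} answers the question for half-matchings. The other natural reading supplies a stable matching with the input. We show by a short reduction that the answer is then negative (Theorem~\ref{thm:integral}).

The main technical work is the lower bound. A market with couples has distinct sides, and the unmatched agents of different sides may lie in distant parts of a Unique Games instance, where no constraint relates them. An expansion hypothesis rules this out by assumption. We use the preferences instead. Contracts come in tiers of increasing range, and everyone prefers shorter range. Some tier is almost unused, and its range suffices to connect the agents left over by the earlier tiers.

\subsection{Paper Structure}

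Section~\ref{sec:prelim} defines the problems. Section~\ref{sec:alg} presents the algorithm and applies it to hypergraphs and to couples. Section~\ref{sec:hard} contains the lower bounds, and Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stable Matchings in Hypergraphs}

Let $H=(V,E)$ be a hypergraph, possibly with parallel edges, and let $E(v)$ be the set of edges containing $v$. Each vertex $v$ has a positive integer capacity $b_v$ and a weak order $\succeq_v$ on $E(v)$.

A \emph{fractional matching} is a function $M:E\to[0,1]$ whose \emph{load} $M(E(v))=\sum_{e\in E(v)}M(e)$ is at most $b_v$ at every vertex $v$. It \emph{saturates} $v$ if equality holds. Its \emph{size} is $\sum_eM(e)$, and it is a \emph{matching} if it is integral. A vertex $v\in e$ \emph{dominates} $e$ if $v$ is saturated and $f\succeq_v e$ for all $f\in E(v)$ with $M(f)>0$. An edge $e$ \emph{blocks} $M$ if $M(e)<1$ and no vertex dominates it. We call $M$ \emph{stable} if no edge blocks it. This is the usual notion of weak stability.

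\pbDef{\shm$(k)$}{A hypergraph with edges of size at most $k$, with capacities and weak orders.}{A stable fractional matching of maximum size.}

Adding a new vertex of capacity one to a single edge does not change the set of stable fractional matchings. So we may pad all edges to size exactly $k$ whenever this is convenient.

\subsection{Hospitals and Residents with Couples}

A \emph{market} consists of hospitals with capacities $b_h$ and of \emph{applicants}, each a single resident or a couple. A contract of a single resident names one hospital. A contract of a couple names two distinct hospitals, one for each member. Each applicant has a weak order on its acceptable contracts.

We view a contract as an edge consisting of its applicant and its hospitals, and we give each applicant capacity one. Let $\omega(e)\in\{1,2\}$ be the number of residents assigned by $e$, and let $\omega(M)=\sum_e\omega(e)M(e)$. We consider two models.

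In the \emph{contract model}, each hospital has a weak order on its contracts, and stability is defined as above.

In the \emph{resident model}, each hospital has a weak order on residents. A hospital is \emph{willing} to take resident $r$ if it has a free seat, or already employs $r$, or strictly prefers $r$ to one of its residents. A contract blocks a matching if its applicant is unassigned or strictly prefers it to the current contract, and each of its hospitals is willing to take the resident in question.

In the resident model, a hospital also induces a weak order on its contracts, by comparing the residents they bring. A stable matching of the resident model is stable in the resulting hypergraph. The converse fails, because a couple may block by moving only one of its members.

\subsection{Scarf's Lemma}

\begin{lemma}[Scarf \cite{Scarf}, in the form used in \cite{Csaji25}]\label{lem:scarf}
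Let $Q$ be a nonnegative matrix with no zero column, and let $d>0$. Suppose each row $i$ has a strict order $\succ_i$ on the columns $j$ with $Q_{ij}>0$. Then there is a vector $z\ge0$ with $Qz\le d$ such that every column $j$ is dominated in some row $i$. This means that $Q_{ij}>0$, $(Qz)_i=d_i$, and $j'\succeq_i j$ whenever $Q_{ij'}z_{j'}>0$.
\end{lemma}

Finding such a $z$ is in PPAD \cite{Kintali}. A \emph{Scarf call} returns an arbitrary solution. Since solutions always exist and can be verified, no NP-hard problem can be solved in polynomial time with Scarf calls unless $\mathrm{NP}=\mathrm{coNP}$.

\section{The Meta-Algorithm}\label{sec:alg}

A \emph{copy} of an edge $e$ marks each vertex of $e$ as \emph{promoted}, \emph{neutral} or \emph{demoted}. The algorithm is given a family of copies for each edge. The family must contain the all-neutral copy $e^0$, and each of its other copies must be demoted at some vertex.

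\begin{enumerate}
\item Each vertex $v$ orders the copies of its edges strictly, using the following rules lexicographically.
\begin{enumerate}[label=(\alph*),nosep]
\item Copies demoted at $v$ come after all others.
\item Copies of edges that are better in $\succeq_v$ come first.
\item Copies promoted at $v$ come before copies neutral at $v$.
\item Any remaining ties are broken arbitrarily.
\end{enumerate}
\item Make a Scarf call with one column for each copy. Each vertex $v$ has a row, ordered as above, that bounds the total value of the copies at $v$ by $b_v$. Each edge has a row, ordered arbitrarily, that bounds the total value of its copies by $1$.
\item Return $M$, where $M(e)$ is the total value of the copies of $e$.
\end{enumerate}

We call a copy \emph{used} if it has positive value. A set $T\subseteq e$ is a \emph{transversal} of $e$ if every copy of $e$ is neutral or demoted at some vertex of $T$. The next lemma contains the whole analysis.

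\begin{lemma}\label{lem:charge}
The output $M$ is stable. Moreover, let $\omega\ge0$ be edge weights, let $\rho\ge1$, and suppose that numbers $\alpha_v\ge\beta_v\ge0$ satisfy the following for every edge $e$:
\begin{enumerate}[label=(\roman*),nosep]
\item $\alpha_v\ge\omega(e)$ for all $v\in e$;
\item $\sum_{v\in T}\beta_v\ge\omega(e)$ for every transversal $T$ of $e$;
\item $\beta_u+\sum_{v\in e\setminus\{u\}}\alpha_v\le\rho\,\omega(e)$ for all $u\in e$.
\end{enumerate}
Then $\omega(N)\le\rho\,\omega(M)$ for every stable fractional matching $N$.
\end{lemma}

\begin{proof}
If $e^0$ is dominated in the row of $e$, then $M(e)=1$. Otherwise it is dominated in the row of a vertex $v$. Then $v$ is saturated, and by rules (a) and (b) every used copy at $v$ belongs to an edge $f\succeq_v e$. So $M$ is stable.

Fix a stable $N$. Let $E_M=\{e: M(e)>N(e)\}$ and $E_N=\{e:N(e)>M(e)\}$. Call a vertex $v$ \emph{strong} if its row dominates a copy that is promoted at $v$ and belongs to an edge of $E_N$. Strong vertices are saturated by $M$.

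\begin{claim}\label{cl:weak}
Every $f\in E_M$ has a vertex that is not strong.
\end{claim}
\begin{claimproof}
Take a used copy of $f$. If it is demoted at some vertex $u$, then $u$ is not strong by rule (a). Otherwise it is $f^0$. As $N(f)<1$, some vertex $u$ dominates $f$ with respect to $N$. Every $e\in E_N\cap E(u)$ has $N(e)>0$, so $e\succeq_u f$. Hence $u$ ranks any copy of $e$ that is promoted at $u$ above $f^0$, and again $u$ is not strong.
\end{claimproof}

Set $\theta_v=\alpha_v$ if $v$ is strong, $\theta_v=\beta_v$ if $v$ is saturated by $M$ but not strong, and $\theta_v=0$ otherwise. Write $\theta(e)=\sum_{v\in e}\theta_v$. By Claim~\ref{cl:weak} and (iii), $\theta(f)\le\rho\,\omega(f)$ for $f\in E_M$.

Next, let $e\in E_N$. If $e$ has a strong vertex, then $\theta(e)\ge\omega(e)$ by (i). Suppose it has none. Since $M(e)<1$, each copy of $e$ is dominated in the row of a vertex, and the copy is not promoted there. So the saturated vertices of $e$ form a transversal, and $\theta(e)\ge\omega(e)$ by (ii).

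Finally, $\theta$ is positive only on vertices saturated by $M$. Therefore
\[
\sum_e\theta(e)\big(N(e)-M(e)\big)=\sum_v\theta_v\big(N(E(v))-M(E(v))\big)\le0 .
\]
Combining the three inequalities gives
\[
\sum_{e\in E_N}\omega(e)\big(N(e)-M(e)\big)\le\rho\sum_{f\in E_M}\omega(f)\big(M(f)-N(f)\big).
\]
Adding $\sum_e\omega(e)\min\{M(e),N(e)\}$ to the left side, and $\rho$ times this quantity to the right side, completes the proof.
\end{proof}

\subsection{Hypergraphs}

\paragraph{The copies.} Besides $e^0$, take for each $u\in e$ the copy that is demoted at $u$ and promoted at all other vertices of $e$. We call this the \emph{full family}. Its only transversal is $e$ itself.

\begin{theorem}\label{thm:alg}
For every $k\ge2$, \shm$(k)$ can be approximated within $k-1+\frac1k$ in polynomial time with one Scarf call.
\end{theorem}

\begin{proof}
Pad all edges to size $k$ and use the full family. Apply Lemma~\ref{lem:charge} with $\omega\equiv1$, $\alpha\equiv1$ and $\beta\equiv\frac1k$.
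\end{proof}

\subsection{Couples}

We first check that the iterative rounding of Nguyen and Vohra \cite{NV} can preserve our objective.

\begin{lemma}\label{lem:round}
Given a fractional matching $M$ in a market, we can find in polynomial time hospital capacities $b'$ with $|b'_h-b_h|\le2$ and a matching $M^*$ for $b'$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\omega(M^*)\ge\omega(M)$;
\item $M^*(e)=M(e)$ whenever $M(e)\in\{0,1\}$;
\item every applicant or hospital saturated by $M$ is saturated by $M^*$ with respect to $b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the linear program that maximizes $\omega(z)$ over fractional matchings $z$, where the constraints of the vertices saturated by $M$ are equations. Start from $z=M$, and fix a variable permanently whenever it is integral. In each round, move to an optimal extreme point and let $F$ be the set of fractional variables. If $F\neq\emptyset$, delete a tight hospital constraint that contains between one and three variables of $F$.

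Such a constraint exists. The tight constraints, restricted to $F$, have rank $|F|$. By integrality, each tight constraint that meets $F$ contains at least two variables of $F$. Suppose that the hospital constraints among them contain at least four. Each variable lies in one applicant constraint and at most two hospital constraints. So at most $|F|/2+2|F|/4=|F|$ tight constraints meet $F$. Equality forces every variable of $F$ to lie in one tight applicant constraint and two tight hospital constraints. But then, on $F$, the hospital rows sum to twice the sum of the applicant rows. In either case the rank is below $|F|$, a contradiction.

When the constraint of $h$ is deleted, its at most three fractional variables sum to $1$ or $2$. Hence the final load of $h$ differs from $b_h$ by at most two. Let $b'_h$ be the final load if $M$ saturates $h$ or if this load exceeds $b_h$, and let $b'_h=b_h$ otherwise. The objective never decreases and applicant constraints are never deleted, so (i)--(iii) hold.
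\end{proof}

\begin{theorem}\label{thm:couples}
Given a market, in polynomial time with one Scarf call we can find capacities $b'$ with $|b'_h-b_h|\le2$ and a matching $M^*$ that is stable for $b'$ and has the following property. Every matching $N$ that is stable for $b$ satisfies $\omega(N)\le\frac73\,\omega(M^*)$ in the contract model, and $\omega(N)\le\frac52\,\omega(M^*)$ in the resident model.
\end{theorem}

\begin{proof}
In both models we run the meta-algorithm without padding and round its output $M$ by Lemma~\ref{lem:round}. We set $\alpha=1$ for single residents and $\alpha=2$ for couples and hospitals.

\emph{Contract model.} Use the full family. Set $\beta=\frac13$ for single residents and $\beta=\frac23$ for couples and hospitals. Conditions (i) and (ii) of Lemma~\ref{lem:charge} hold. The left side of (iii) is at most $\frac13+2$ for a single resident's contract, and it equals $\frac23+4$ for a couple's contract. So we can take $\rho=\frac73$. By Lemma~\ref{lem:round}, a contract with $M(e)=1$ belongs to $M^*$, and a vertex that dominates $e$ in $M$ still does so in $M^*$. Hence $M^*$ is stable.

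\emph{Resident model.} Hospitals use their induced orders on contracts, so $N$ is stable in the hypergraph. Each contract $e$ gets three copies:
\begin{itemize}[nosep]
\item the neutral copy $e^0$;
\item a copy $e^A$, demoted at the applicant and promoted at the hospitals;
\item a copy $e^H$, promoted at the applicant and demoted at the hospitals.
\end{itemize}
In rule (d), a hospital first compares the residents in some fixed order. Between two contracts of the same resident, it follows the strict preferences of the applicant.

Every transversal contains the applicant and a hospital. Set $\beta=0$ for single residents and $\beta=1$ for couples and hospitals. Then (i) and (ii) hold. The left side of (iii) is $2$ for a single resident's contract and $5$ for a couple's contract, so we can take $\rho=\frac52$.

Suppose that a contract $e$ blocks $M^*$. Let $f$ be the contract of its applicant in $M^*$, if there is one, and let $f'$ be a used copy of $f$. Put $e'=e^A$ if $f'=f^A$, and $e'=e^0$ in all other cases. We show that $e'$ is not dominated, which is a contradiction.

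It is not dominated in the row of $e$, since $e\notin M^*$ implies $M(e)<1$. The applicant is either unsaturated by $M$ or ranks $e'$ above $f'$. Now let $h$ be a hospital of $e$, and note that $e'$ is not demoted at $h$. There are three reasons why $h$ may be willing.
\begin{itemize}[nosep]
\item It has a free seat. Then it is unsaturated by $M$.
\item It has a strictly worse resident. Then the used copies of that resident's contract are below $e'$.
\item It already employs the same resident, through $f$. Then $f'$ is demoted at $h$ or has the same mark there as $e'$. So $f'$ is below $e'$ by rule (a) or by rule (d).\qedhere
\end{itemize}
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

\subsection{Unique Games with Deep Labelings}

A \emph{unique game} consists of a regular loopless multigraph on a vertex set $W$ and a label set $[R]$. Each edge gives two opposite arcs $a$ and $\bar a$, which carry permutations $\pi_a$ and $\pi_{\bar a}=\pi_a^{-1}$ of $[R]$. A labeling $\lambda:W\to[R]$ \emph{satisfies} an arc $a$ from $u$ to $w$ if $\lambda(w)=\pi_a(\lambda(u))$. The \emph{value} of the game is the largest fraction of arcs satisfied by a labeling. For a walk $P$, let $\pi_P$ be the composition of the permutations along $P$.

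We use the Unique Games Theorem. Regularity may be assumed by standard transformations \cite{KR}. A reader who does not wish to rely on \cite{UGT} may read Theorems~\ref{thm:hard} and~\ref{thm:coupleshard} as conditional on Khot's conjecture.

\begin{lemma}[\cite{UGT}]\label{lem:ugt}
For all $\xi,\gamma>0$ there is an $R$ for which it is NP-hard to distinguish unique games of value at least $1-\xi$ from those of value at most $\gamma$.
\end{lemma}

A vertex is \emph{$r$-deep} for a labeling if every walk of length at most $r$ starting at it uses only satisfied arcs. The next lemma is in the spirit of the strong form of the conjecture due to Khot and Regev \cite{KR}, which concerns $r=1$.

\begin{lemma}\label{lem:deep}
For every integer $r\ge1$ and all $\zeta,\gamma>0$ there is an $R$ for which it is NP-hard to distinguish the following two cases.
\begin{description}[nosep]
\item[Yes:] For some labeling, all but a $\zeta$ fraction of the vertices are $r$-deep.
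\item[No:] The value is at most $\gamma$.
\end{description}
\end{lemma}

\begin{proof}
Fix an integer $D$. From a game $G$ we build a game $G^\star$. Its vertices are the \emph{stars} $s=(u;a_1,\dots,a_D)$, where $u\in W$ and $a_1,\dots,a_D$ are arcs leaving $u$, with repetitions allowed. For each $j\in[D]$ and each star $s'$ whose $j$-th arc is $\bar a_j$, there is an arc from $s$ to $s'$ with permutation $\pi_{a_j}$. The game $G^\star$ is regular, loopless and of polynomial size. A uniform arc of $G^\star$ is obtained by choosing $j$ and an arc $a$ of $G$ uniformly, and then choosing independent uniform stars whose $j$-th arcs are $a$ and $\bar a$.

Given a labeling of $G$, give each star the label of its center. The fraction $\xi$ of violated arcs does not change. A walk from $s$ projects to a walk in $G$ that begins with one of $a_1,\dots,a_D$. So $s$ is $(i+1)$-deep if these arcs are satisfied and their heads are $i$-deep. If a fraction $\zeta_i$ of the vertices of $G$ are not $i$-deep, then at most a fraction $D(\xi+\zeta_i)$ of the stars are not $(i+1)$-deep.

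Conversely, take any labeling of $G^\star$, and let $X(s)\in\mathbb R^R$ be the unit vector of the label of $s$. Let $\mu_u$ be the mean of $X$ over the stars with center $u$. Let $\mu_{a,j}$ be its mean over the stars whose $j$-th arc is $a$. For fixed $u$, the arcs $a_1,\dots,a_D$ are independent. So the random vectors $\mu_{a_j,j}-\mu_u$ are the projections of $X$ onto mutually orthogonal subspaces, and
\[
\sum_{j=1}^D\E\,\|\mu_{a_j,j}-\mu_u\|_2^2\le \E\,\|X\|_2^2=1 .
\]
All these means have Euclidean norm at most one. By the Cauchy--Schwarz inequality, the fraction of satisfied arcs of $G^\star$ is
\[
\E_{a,j}\sum_i\mu_{a,j}(i)\,\mu_{\bar a,j}(\pi_a(i))\le\E_{a=(u,w)}\sum_i\mu_u(i)\,\mu_w(\pi_a(i))+\frac2{\sqrt D}.
\]
The last expectation is at most the value of $G$, as we may label each $u$ independently according to $\mu_u$.

Now choose $D$ with $2r/\sqrt D\le\gamma/2$. Start from Lemma~\ref{lem:ugt} with parameters $\xi=\zeta/(rD^r)$ and $\gamma/2$, and apply the construction $r$ times. Every vertex is $0$-deep, so in the Yes case we get $\zeta_r\le(D+\dots+D^r)\xi\le\zeta$. In the No case the value is at most $\gamma$.
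\end{proof}

\subsection{A Hypergraph with Tiers}

We need two known facts about a finite set $\Sigma$ with the uniform measure. For $f:\Sigma^R\to[0,1]$, let $f=\sum_{S\subseteq[R]}f_S$ be its orthogonal (Efron--Stein) decomposition, and let
\[
\Inf_i^{\le d}(f)=\sum_{S\ni i,\ |S|\le d}\|f_S\|_2^2 .
\]
This quantity is convex in $f$ and at most $1$, and its sum over $i$ is at most $d$.

\begin{lemma}[{Dinur, Mossel and Regev \cite[Theorem 3.1]{DMR}}]\label{lem:dmr}
Let $T$ be a symmetric, irreducible and aperiodic Markov operator on $\Sigma$, and let $c>0$. There are $\tau>0$ and $d$ such that the following holds for every $R$. If $f,g:\Sigma^R\to[0,1]$ have means at least $c$ and $\langle f,T^{\otimes R}g\rangle=0$, then some $i$ has $\Inf_i^{\le d}(f)\ge\tau$ and $\Inf_i^{\le d}(g)\ge\tau$.
\end{lemma}

\begin{lemma}[{Mossel, Oleszkiewicz and Sen \cite{MOS}; see \cite[Section 1.2]{HHM}}]\label{lem:mos}
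Let $\nu$ be a distribution on $\Sigma^\ell$ with full support and uniform marginals, and let $\eta>0$. There is a $c>0$ such that $\nu^{\otimes R}(A_1\times\dots\times A_\ell)\ge c$ for every $R$ and all sets $A_1,\dots,A_\ell\subseteq\Sigma^R$ of density at least $\eta$.
\end{lemma}

Both of our main lower bounds follow from the next lemma. Its long code construction follows the reductions for hypergraph vertex cover \cite{KR,BK}. The idea of placing a perfect matching inside the cover appears for graphs in \cite{DLM}.

\begin{lemma}\label{lem:gap}
Fix $k\ge2$ and $0<\varepsilon<1$, and let $\eta=\varepsilon/10$. Consider $k$-partite $k$-uniform hypergraphs $K$ with parts $V_1,\dots,V_k$ of size $n$ and unit capacities, in which each edge $e$ has an integer \emph{tier} $t(e)\ge0$. Assume that two edges have the same tier if they share their vertex in $V_1$ and one more vertex. It is NP-hard to distinguish the following two cases.
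\begin{description}[nosep]
\item[Yes:] There is a matching of at most $(\frac1k+\varepsilon)n$ edges of tier $0$ whose vertex set meets every edge.
\item[No:] Every fractional matching $M$ with the following property has size at least $(1-\varepsilon)n$:
\begin{equation}\label{eq:star}
\text{every edge $e$ has a vertex $v$ with }\sum_{f\in E(v):\ t(f)\le t(e)}M(f)\ge1-\eta .
\end{equation}
\end{description}
\end{lemma}

\begin{proof}
Let $L=\lceil1/\eta\rceil$, $r_0=1$ and $r_{t+1}=Lr_t+1$. Let $m=\lceil6/\varepsilon\rceil$, $\Sigma=\Z_k\times\Z_m$ and
\[
Z=\big\{(p,q)\in\Sigma:\ p=0\text{ or }q\in\{-1,0,1\}\big\}.
\]
The density of $Z$ is at most $\frac1k+\frac\varepsilon2$. Take a game from Lemma~\ref{lem:deep} with $r=r_L$ and $\zeta=\varepsilon/2$. The constant $\gamma$ is fixed at the end and depends only on $k$ and $\varepsilon$. Distances below are taken in the graph of the game.

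Each part $V_j$ is a copy of $W\times\Sigma^R$. Its vertices with first component $w$ form the \emph{cloud} of $w$ in $V_j$. The vertices $(w,x^1)\in V_1$ and $(w',x^j)\in V_j$, $j=2,\dots,k$, form an edge if there is a walk $P$ from $w'$ to $w$, of length at most $r_L$, such that
\[
\{x^1_{\pi_P(i)},\,x^2_i,\dots,x^k_i\}\cap Z\neq\emptyset\qquad\text{for all }i\in[R].
\]
The tier of this edge is the least $t$ with $\dist(w,w')\le r_t$. So the tiers lie in $\{0,\dots,L\}$ and satisfy the assumption of the lemma. The construction takes polynomial time.

\begin{claim}
A Yes instance of the game gives a Yes instance $K$.
\end{claim}
\begin{claimproof}
Let $\lambda$ be the promised labeling. In each part, let $C$ contain $(w,x)$ if $w$ is not $r_L$-deep or if $x_{\lambda(w)}\in Z$. Then $C$ has at most $(\frac1k+\varepsilon)n$ vertices in each part.

Suppose an edge avoids $C$. Then $w'$ is $r_L$-deep, so $\pi_P(\lambda(w'))=\lambda(w)$. The edge condition for $i=\lambda(w')$ now puts one of its vertices in $C$, a contradiction.

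For $(w,x)\in C\cap V_1$, let $x^j$ be obtained from $x$ by adding $(j-1,0)$ to every coordinate, except that coordinate $\lambda(w)$ is left unchanged if $w$ is $r_L$-deep. The vertices $(w,x^j)\in V_j$, $j\in[k]$, form an edge of tier $0$, by the empty walk. These edges partition $C$.
\end{claimproof}

For the No case, suppose that $M$ satisfies \eqref{eq:star} and has size less than $(1-\varepsilon)n$. We construct a labeling that satisfies a constant fraction of the arcs.

Choose $t\in\{0,\dots,L-1\}$ such that the edges of tier $t+1$ have total value at most $n/L$. The \emph{slack} of a vertex is one minus its load from the edges of tier at most $t+1$. Let $A_j$ be the set of vertices of $V_j$ with slack greater than $\eta$. By \eqref{eq:star},
\begin{equation}\label{eq:noedge}
A_1\times\dots\times A_k\text{ contains no edge of tier at most }t+1 .
\end{equation}

Let $\sigma(w)$ be the average slack in the cloud of $w$ in $V_1$, and let $\sigma'(w)$ be the average slack in its cloud in $V_j$, $j\ge2$. The latter does not depend on $j$, since an edge uses the same $w'$ in all these parts. We have $\E_w\sigma(w)\ge\varepsilon$. Define
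\[
S'=\{w:\sigma'(w)\ge2\eta\},\qquad S=\{w:\dist(w,S')<Lr_t\}.
\]
For $w'\in S'$, each of $A_2,\dots,A_k$ has density at least $\eta$ in the cloud of $w'$. Let $f_w:\Sigma^R\to\{0,1\}$ be the indicator of $A_1$ in the cloud of $w$ if $w\in S$, and let $f_w=0$ otherwise. The next claim says that much of $A_1$ lies close to $S'$.

\begin{claim}\label{cl:near}
$\E_w\E_xf_w(x)\ge\varepsilon/2$.
\end{claim}
\begin{claimproof}
Let $\varphi(w)=\min\{1,\dist(w,S')/(Lr_t)\}$, where $\varphi\equiv1$ if $S'=\emptyset$. For an edge $e$, write $w_e$ and $w'_e$ for its two game vertices. If $t(e)\le t$, then $|\varphi(w'_e)-\varphi(w_e)|\le1/L$. By the choice of $t$,
\[
\E_w\big[\varphi(w)(\sigma(w)-\sigma'(w))\big]=\frac1n\sum_{e:\ t(e)\le t+1}M(e)\big(\varphi(w'_e)-\varphi(w_e)\big)\le\frac2L\le2\eta .
\]
As $\varphi$ vanishes on $S'$, we have $\E[\varphi\sigma']\le2\eta$, and hence $\E[\varphi\sigma]\le4\eta$. Since $\varphi=1$ outside $S$, it follows that $\E[\sigma\mathbf 1_S]\ge\varepsilon-4\eta$. In each cloud, $A_1$ has density at least $\sigma(w)-\eta$. So the mean of the functions $f_w$ is at least $\varepsilon-5\eta=\varepsilon/2$.
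\end{claimproof}

For $u\in W$, define $g_u(y)=\E_{a=(u,w)}f_w(y\circ\pi_a^{-1})$, where $a$ is a uniform arc leaving $u$. Call $u$ \emph{good} if $g_u$ has mean at least $\varepsilon/4$. By regularity and Claim~\ref{cl:near}, at least an $\varepsilon/4$ fraction of the vertices are good.

\begin{claim}\label{cl:inf}
There are $\tau>0$ and $d$, depending only on $k$ and $\varepsilon$, such that every good $u$ has a label $i(u)$ with $\Inf^{\le d}_{i(u)}(g_u)\ge\tau$.
\end{claim}
\begin{claimproof}
Call the symbols $(p,0)$ \emph{hubs}; they all lie in $Z$. Define a symmetric Markov operator $T$ on $\Sigma$ as follows. The transition probability between two distinct symbols is $1/|\Sigma|$ if at least one of them is a hub, and $0$ otherwise. The remaining probability stays on the diagonal. Thus a hub moves to a uniform symbol, and any other symbol stays or moves to a hub. The operator $T$ is irreducible and aperiodic.

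Choose $(p,q)\in\Sigma$ uniformly, and set
\[
y^1=(p+1,q),\qquad y^j=(p+j,q+1)\quad(j=2,\dots,k).
\]
Obtain each $x^j$ from $y^j$ by an independent step of $T$. All these symbols are uniformly distributed. We need two more properties.
\begin{itemize}
\item Some $x^j$ lies in $Z$. It suffices to find a $y^j\in Z$ that is not a hub. If $q=0$, take $y^2$. If $q=-1$, take $y^1$. Otherwise there are no hubs, and some $y^j$ has first component $0$.
\item The distribution of $(x^2,\dots,x^k)$ has full support, because $y^2,\dots,y^k$ are all hubs when $q=-1$.
\end{itemize}
Perform this experiment independently in $R$ coordinates, so that $x^j,y^j\in\Sigma^R$ from now on.

A good vertex $u$ has a neighbor in $S$. So there is a walk $P$ of length at most $Lr_t$ from some $w'\in S'$ to $u$. Define
\[
g(x)=g_u(x\circ\pi_P^{-1}),\qquad F(y)=\Pr\big[(w',x^j)\in A_j\text{ for all }j\ge2\ \big|\ y^1=y\big].
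\]
By Lemma~\ref{lem:mos}, the mean of $F$ is at least a positive constant that depends only on $k$ and $\varepsilon$. Given $y^1$, the string $x^1$ is independent of $x^2,\dots,x^k$. Hence
\[
\langle F,T^{\otimes R}g\rangle=\E\Big[g(x^1)\prod_{j\ge2}\mathbf 1_{A_j}(w',x^j)\Big].
\]
Suppose this is positive. Then for some outcome and some arc $a=(u,w)$, the vertex $(w,x^1\circ\pi_P^{-1}\circ\pi_a^{-1})$ lies in $A_1$, and $(w',x^j)\in A_j$ for all $j\ge2$. The walk $P$ followed by $a$ has length at most $r_{t+1}$. By the first property above, it shows that these vertices form an edge of tier at most $t+1$. This contradicts \eqref{eq:noedge}.

So the inner product is zero. By Lemma~\ref{lem:dmr}, $g$ has a coordinate of low-degree influence at least $\tau$, and therefore so does $g_u$.
\end{claimproof}

Let $\Lambda(w)=\{i:\Inf_i^{\le d}(f_w)\ge\tau/2\}$, so that $|\Lambda(w)|\le2d/\tau$. If $u$ is good, then by convexity at least a $\tau/2$ fraction of the arcs $a=(u,w)$ have $\pi_a(i(u))\in\Lambda(w)$.

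Label each vertex $w$ independently, by $i(w)$ with probability $\frac12$ and by a uniform element of $\Lambda(w)$ otherwise. Use an arbitrary label if the chosen option is undefined. The expected fraction of satisfied arcs is at least
\[
\frac\varepsilon4\cdot\frac\tau2\cdot\frac14\cdot\frac\tau{2d}.
\]
Choosing $\gamma$ below this constant shows that a No instance of the game gives a No instance $K$.
\end{proof}

\subsection{Hypergraphs and Couples}

We now give every vertex of $K$ a private last choice. A stable matching is then large exactly when it uses few edges of $K$, as in the reduction from minimum maximal matching in \cite{DMM}.

\begin{theorem}\label{thm:hard}
For every $k\ge2$ and $\delta>0$, it is NP-hard to approximate \shm$(k)$ within $k-1+\frac1k-\delta$. This holds even for $k$-partite hypergraphs with unit capacities in which the large stable solution is integral.
\end{theorem}

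\begin{proof}
Take $K$ from Lemma~\ref{lem:gap} and add a \emph{pendant} edge $\{v\}$ for every vertex $v$. Each vertex prefers lower tiers, is indifferent within a tier, and ranks its pendant edge last.

In the Yes case, take the promised matching, with $c\le(\frac1k+\varepsilon)n$ edges, together with the pendant edges of all uncovered vertices. Every edge of $K$ contains a vertex that is matched in tier $0$, so this matching is stable. Its size is
\[
c+k(n-c)\ge\big(k-1+\tfrac1k-k\varepsilon\big)n .
\]

In the No case, the restriction to $K$ of any stable fractional matching satisfies \eqref{eq:star}. So this restriction has size $s\ge(1-\varepsilon)n$. The total size is then at most $s+k(n-s)\le(1+k\varepsilon)n$. Taking $\varepsilon$ small enough proves the theorem.
\end{proof}

For $k=2$ this is the factor that \cite{DMM} derives from stronger hypotheses. For $k=3$, the partite structure lets us read the instance as a market with couples.

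\begin{theorem}\label{thm:coupleshard}
Fix an integer $\Delta\ge0$ and $\delta>0$. In both the contract model and the resident model, given a market and a number $X$, it is NP-hard to distinguish the following two cases.
\begin{description}[nosep]
\item[Yes:] Some stable matching assigns at least $(\frac73-\delta)X$ residents.
\item[No:] Even after each capacity is changed by at most $\Delta$, every stable matching assigns at most $X$ residents.
\end{description}
\end{theorem}

\begin{proof}
Take $K$ from Lemma~\ref{lem:gap} with $k=3$, and fix an integer $B>2\Delta/\eta$. The market is as follows.
\begin{itemize}[nosep]
\item Each vertex of $V_2\cup V_3$ is a hospital of capacity $B$. Two more hospitals $h_0$ and $h_0'$ have capacity $3nB$ and are completely indifferent.
\item Each $v\in V_1$ gives $B$ \emph{core couples}. They rank the pairs $(h,h')$ with $\{v,h,h'\}\in K$ by tier, with ties inside a tier, and they rank $(h_0,h_0')$ last.
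\item Each $h\in V_2\cup V_3$ has $B$ \emph{pendant couples}, which accept only $(h,h_0)$.
\item Each $h\in V_2\cup V_3$ ranks the core contracts by tier, with ties inside a tier, and ties the pendant contracts in last place.
\end{itemize}
All contracts between a given core couple and a given $h\in V_2\cup V_3$ have the same tier. So these orders are induced by orders on residents, and the market belongs to both models.

In the Yes case, let $C$ be the vertex set of the promised matching, which has $c\le(\frac13+\varepsilon)n$ edges. For each of its edges $\{v,h,h'\}$, assign the couples of $v$ to $(h,h')$. Assign the other core couples to $(h_0,h_0')$, and assign the pendant couples of the hospitals outside $C$.

We check stability. A core couple of a vertex in $C$ has a top choice. Any other core couple can only improve through an edge of $K$, and this edge has a hospital in $C$. That hospital is filled with tier $0$ residents from other couples, so it is not willing. Unassigned pendant couples are rejected for the same reason. The matching is therefore stable, and it assigns $2B(3n-2c)\ge2nB(\frac73-2\varepsilon)$ residents.

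In the No case, take a matching that is stable for capacities within $\Delta$ of the given ones. For $e\in K$, let $M(e)$ be the number of couples assigned through $e$, divided by $B+\Delta$. Then $M$ is a fractional matching of $K$.

Suppose that $e=\{v,h,h'\}$ violates \eqref{eq:star}. Since $(1-\eta)(B+\Delta)\le B-\Delta$, each of its three vertices has fewer than $B-\Delta$ contracts of tier at most $t(e)$. So some couple of $v$ strictly prefers $(h,h')$, and both hospitals have a free seat or a strictly worse resident. This contradicts stability.

Hence at least $(1-\varepsilon)n(B+\Delta)$ couples are assigned through $K$. This leaves room for at most $2\varepsilon n(B+\Delta)\le4\varepsilon nB$ pendant couples. So at most $X=2nB(1+4\varepsilon)$ residents are assigned, and it remains to take $\varepsilon$ small enough.
\end{proof}

\subsection{Integral Matchings with Exact Capacities}

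With unit capacities, every stable matching is maximal and hence a $k$-approximation. If neither fractional solutions nor capacity changes are allowed, this cannot be improved. The case $k=2$ is the roommates problem with ties and incomplete lists. The proof does not use Lemma~\ref{lem:ugt}.

\begin{theorem}\label{thm:integral}
For every $k\ge2$ and $\delta>0$, it is NP-hard to approximate the maximum size of an integral stable matching within $k-\delta$ in hypergraphs with unit capacities and edges of size at most $k$. This holds even if a stable matching is given with the input.
\end{theorem}

\begin{proof}
It is NP-complete to decide whether a marriage instance $J$ with ties and incomplete lists has a stable matching that covers all its $n$ men \cite{IMMM}. Append a new woman $y$ to the end of every man's list. She ranks the men arbitrarily, followed by a new vertex $z$. Add further vertices $z',z'',h$ and $u_1,\dots,u_N$, with the following lists, where brackets denote a tie:
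\[
z:\ [y,h]\succ z'\succ z'',\qquad z':\ z''\succ z,\qquad z'':\ z\succ z',\qquad h:\ u_1\succ\dots\succ u_N\succ z .
\]
For each $i$, add an edge $f_i$ consisting of $u_i$ and $k-1$ new vertices, and give every vertex of $f_i$ a pendant edge. The vertex $u_i$ ranks $f_i\succ\{h,u_i\}\succ\{u_i\}$. The other vertices of $f_i$ are indifferent between their two edges.

Take a stable matching of the marriage instance $J+y$, and add $\{z,h\}$, $\{z',z''\}$ and all the $f_i$. This matching is stable and can be found in polynomial time.

Suppose $J$ has a stable matching that covers all men. Add to it $\{y,z\}$, $\{z',z''\}$, $\{h,u_1\}$ and all pendant edges except $\{u_1\}$. The result is stable and has at least $kN$ edges.

Suppose $J$ has no such matching, and consider any stable matching. The vertex $z$ is matched to $y$ or to $h$, as otherwise an edge of the triangle $z,z',z''$ blocks. If $z$ were matched to $y$, then an unmatched man would block with $y$, so we would get a stable matching of $J$ covering all men. Hence $z$ is matched to $h$. Since $\{h,u_i\}$ does not block, every $f_i$ is in the matching. So the size is at most $N+n+2$. A sufficiently large $N=O(n)$ completes the proof.
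\end{proof}

\section{Conclusions}\label{sec:conc}

The ratio $3/2$ for graphs is the first member of the sequence $k-1+\frac1k$. For every $k$, this ratio is attained with one application of Scarf's lemma and is NP-hard to improve.

Two questions on couples remain. The first is the exact threshold in the resident model, which lies between $7/3$ and $5/2$. Our algorithm loses there because a couple can keep one position while exchanging the other. The second is whether the same guarantees hold when both members of a couple may apply to the same hospital.

\end{document}
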